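# Exact String Thresholds and Gauge Coupling Unification in Superstring Derived Standard–like Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Superstring standard–like models can reconcile the string scale with the measured gauge couplings if their exotic triplets and doublets have intermediate masses. The one–loop string boundary condition behind this statement has been known only numerically, in a few models, and only for differences of couplings. We obtain it in closed form, including its group independent part, for every $N=1$ free fermionic model with a $Z_2\times Z_2$ twist. The matching scale is $M_0=8\pi^2/[\Gamma(1/4)^4\sqrt{\alpha'}]$. The remaining correction is a combination of $\ln2$, $\ln3$ and $\ln7$, fixed by the states of conformal weight at most one. For two standard–like bases we prove that the differences of these corrections do not depend on the GSO phases, and that they raise the unification scale. In Faraggi's unification model the three corrections are $\ln54$, $\ln(27/8)$ and $\ln(27/32)$. We derive the resulting necessary and sufficient conditions on the exotic masses and the string coupling.

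## 1. Introduction

In the weakly coupled heterotic string the gauge couplings are tied together near $5\times10^{17}$ GeV [1]. Extrapolated with the spectrum of the minimal supersymmetric standard model (MSSM), the measured couplings meet near $2\times10^{16}$ GeV. The gap might be closed by the massive string modes, or by additional matter at intermediate scales [2]. Ref. [3] reviews these and other proposals.

Faraggi [4] exhibited a three generation standard–like model that contains suitable additional matter. He imposed equal couplings at $10^{18}$ GeV and gave an example of exotic masses for which one–loop running fits the data. Dienes and Faraggi [5] then included the massive string modes, together with two–loop and sparticle effects. They integrated the threshold differences numerically in four realistic models. Each time the result was small and widened the gap, and they gave a qualitative argument for the smallness. They did not compute the group independent threshold, which enters the relation between the gauge couplings and Newton's constant.

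Analytic results exist for thresholds as functions of the moduli of a two–torus [6–9]. They do not apply directly to the standard–like models, whose asymmetric boundary conditions remove these moduli [10].

In this paper we sum the massive string modes exactly. Our results are the following.

1. In every $N=1$ free fermionic model with a $Z_2\times Z_2$ twist, symmetric or not, the complete one–loop threshold is the finite expression in Eqs. (10)–(12).

2. For the bases of Refs. [11] and [4], the threshold differences at the scale $M_0$ come from the Neveu–Schwarz sector alone. They widen the gap for every supersymmetric choice of GSO phases.

3. In the model of Ref. [4] each of the three couplings is given, with no undetermined constant, by Eqs. (10) and (23). Unification is then equivalent to Eqs. (29), which also fix the string coupling.

The reduction to $N=2$ sectors that we use is known [6,12]. Our method of integration comes from number theory. Kudla, Rapoport and Yang [13] studied derivatives of weight one Eisenstein series. Schofer, and Bruinier and Yang [14], combined them with Stokes' theorem to evaluate theta integrals at points of complex multiplication; see also Ref. [15]. We show that the free fermionic threshold is an integral of this kind, and we derive the required series explicitly.

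## 2. The superstring models

We use the free fermionic formulation [16]. The supersymmetric, left–moving side has the fermions $\psi^\mu$ and $\chi^i,y^i,\omega^i$. The six directions $i$ form three planes, $(12)$, $(34)$ and $(56)$.

Section 3 applies to any $N=1$ model with the following properties. The basis contains $S=\{\psi^\mu,\chi^{1,\dots,6}\}$, all left–moving fermions are periodic or antiperiodic, and the two $\chi^i$ of each plane have equal boundary conditions. The right–moving boundary conditions are unrestricted.

We count sectors modulo $S$. A sector is either untwisted, or it twists two planes and leaves the third fixed. In a twisted direction exactly one of $y^i,\omega^i$ is periodic. In an untwisted direction their boundary conditions agree. We denote the group of untwisted sectors by $U$.

The standard–like models are built on the NAHE set, which consists of ${\bf 1}$, $S$ and

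$$
\begin{aligned}
{\bf b}_1&=\{\psi^\mu,\chi^{1,2},y^{3,\dots,6}\,|\,\bar y^{3,\dots,6},\bar\psi^{1,\dots,5},\bar\eta^1\},\\
{\bf b}_2&=\{\psi^\mu,\chi^{3,4},y^{1,2},\omega^{5,6}\,|\,\bar y^{1,2},\bar\omega^{5,6},\bar\psi^{1,\dots,5},\bar\eta^2\},\\
{\bf b}_3&=\{\psi^\mu,\chi^{5,6},\omega^{1,\dots,4}\,|\,\bar\omega^{1,\dots,4},\bar\psi^{1,\dots,5},\bar\eta^3\}.
\end{aligned}\tag{1}
$$

The sectors that fix plane $j$ form the coset ${\bf b}_j+U$.

Three untwisted vectors $\alpha,\beta,\gamma$ complete the basis. To describe them, form complex fermions $\bar\zeta^{1,2,3}$ from the pairs $\bar y^3\bar y^6$, $\bar y^1\bar\omega^5$, $\bar\omega^2\bar\omega^4$. Group the other internal fermions into

$$
P_1=\{y^{3,6},\omega^{3,6}|\bar\omega^3,\bar\omega^6\},\quad
P_2=\{y^{1,5},\omega^{1,5}|\bar\omega^1,\bar y^5\},\quad
P_3=\{y^{2,4},\omega^{2,4}|\bar y^2,\bar y^4\}.\tag{2}
$$

In each of $\alpha,\beta,\gamma$ the fermions of $P_j$ share a boundary condition $d_j$, where 1 means periodic, and $\bar\zeta^j$ has $1-d_j$. The entries for $(\bar\psi^{1,\dots,5};\bar\eta^{1,2,3};\bar\phi^{1,\dots,8})$ are

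$$
\alpha,\beta:\ (11100;\,000;\,11110000),\qquad
\gamma:\ (\tfrac12\tfrac12\tfrac12\tfrac12\tfrac12;\,\tfrac12\tfrac12\tfrac12;\,\tfrac12\,0\,1\,1\,\tfrac12\tfrac12\tfrac12\,0).\tag{3}
$$

We consider two choices of $d=d_1d_2d_3$:

$$
\begin{aligned}
\text{basis I}:&\quad d(\alpha)=100,\quad d(\beta)=010,\quad d(\gamma)=001,\\
\text{basis II}:&\quad d(\alpha)=111,\quad d(\beta)=001,\quad d(\gamma)=010.
\end{aligned}\tag{4}
$$

Up to labeling, basis I is that of Ref. [11]. Basis II, with various GSO phases, gives the models of Refs. [4,17–19].

The group $U$ has order 64. It is generated by $\alpha,\beta,\gamma$, $I=\{\bar\phi^{1,\dots,8}\}$ and $V=S+{\bf b}_1+{\bf b}_2+{\bf b}_3$. If $u\in U$ contains $\alpha,\beta,\gamma$ with multiplicities $n_\alpha,n_\beta,n_\gamma$, then

$$
u(\bar\zeta^j)=d_j(u)+n_\alpha+n_\beta+n_\gamma\pmod 2.\tag{5}
$$

The subgroup $U_0$ with $d=000$ has order 8. It consists of $0$, $I$, $2\gamma$, $I+2\gamma$, and four vectors in which all three $\bar\zeta^j$ are periodic. In basis II one of these four is $X={\bf 1}+S+\alpha+2\gamma$.

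The hypercharge is $Y=\frac13\sum_{i=1}^3Q(\bar\psi^i)+\frac12\sum_{i=4}^5Q(\bar\psi^i)$. The index $a=1,2,3$ refers to $U(1)_Y$, $SU(2)_L$ and $SU(3)_C$, with $Q_1^2=\frac35Y^2$.

Beyond the MSSM, the model of Ref. [4] has the following vector–like pairs [4,18]. We list the contribution of one pair to the beta function coefficients $(b_1,b_2,b_3)$:

$$
\begin{array}{ll}
\text{two triplet pairs } D_{1,2},\ |Y|=\tfrac13:&(\tfrac25,0,1),\\
\text{one triplet pair } D_3,\ |Y|=\tfrac16:&(\tfrac1{10},0,1),\\
\text{three doublet pairs } \ell,\ Y=0:&(0,1,0),\\
\text{four Higgs pairs } h:&(\tfrac35,1,0),\\
\text{six singlet pairs } s,\ |Y|=\tfrac12:&(\tfrac3{10},0,0).
\end{array}\tag{6}
$$

The sector $X$ also gives two vector multiplets with $Y=\pm\frac12$, which belong to a custodial $SU(2)$ [18]. The whole massless spectrum therefore has $b_a=(\frac{54}5,8,0)$.

## 3. The string thresholds in closed form

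We start from the one–loop formula of Kiritsis, Kounnas, Petropoulos and Rizos, Eqs. (1.1), (1.2) and (2.26) of Ref. [7]. It completes Kaplunovsky's formula [1] by the group independent terms. For generators normalized to level one, the $\overline{DR}$ couplings are

$$
\frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2}{g^2}+b_a\ln\frac{2e^{1-\gamma_E}}{\pi\sqrt{27}\,\alpha'\mu^2}+\Delta_a,\qquad \frac1{\alpha'}=\frac{g^2}{32\pi G_N},\tag{7}
$$

$$
\Delta_a=\int_{\cal F}\frac{d^2\tau}{\tau_2}\left(B\Big[Q_a^2-\frac1{8\pi\tau_2}\Big]-b_a\right).\tag{8}
$$

Here $B[O]$ is the sum over spin structures, with the squared left–moving helicity and the right–moving operator $O$ inserted. A massless chiral multiplet contributes ${\rm Tr}\,Q_a^2$ to $B[Q_a^2]$, and a vector multiplet contributes $-3\,{\rm Tr}\,Q_a^2$. The function $\tau_2B[Q_a^2-1/(8\pi\tau_2)]$ is modular invariant. We write $q^{h-1}$, with $q=e^{2\pi i\tau}$, for a right–moving state of weight $h$.

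In this section we show that

$$
B\Big[Q_a^2+\frac{h-1}2\Big]=\sum_{2\le i\le j\le4}\overline{\theta_i\theta_j}\;F_{ij}(\tau),\qquad F_{ij}=\sum_{m\ge-1}f_{ij}(m)\,q^m,\tag{9}
$$

where the $\theta_i$ are the Jacobi theta constants, and that

$$
\boxed{\ \frac{16\pi^2}{g_a^2(\mu)}=\frac{16\pi^2}{g^2}+b_a\ln\frac{M_0^2}{\mu^2}+\lambda_a\ }\tag{10}
$$

with

$$
M_0=\frac{8\pi^2}{\Gamma(1/4)^4\sqrt{\alpha'}}=5.564\times10^{17}\,g\ {\rm GeV},\tag{11}
$$

$$
\begin{aligned}
\lambda_a={}&\big[f_{34}(0)+4f_{34}(-1)-8f_{33}(-\tfrac12)-16f_{33}(-1)\big]\ln2\\
&-8\big[f_{22}(-\tfrac34)+f_{23}(-\tfrac38)\big]\ln3-8f_{23}(-\tfrac78)\ln7 .
\end{aligned}\tag{12}
$$

The dependence of the $f_{ij}$ on $a$ is implicit. Only the finitely many states with $h\le1$ enter Eq. (12).

**The integrand.** Take a spin structure $(\xi,\xi')$, where $\xi$ labels the sector and $\xi'$ the insertion, and sum over its shifts by $S$. By the Riemann identity, the fermions $\psi^\mu,\chi^i$ give $\theta_1(v/2)\prod_{k=1}^3\theta_{(k)}(v/2)$. Here $\theta_{(k)}=\theta_1$ if neither $\xi$ nor $\xi'$ twists plane $k$, and $\theta_{(k)}$ is an even theta function otherwise. The helicity insertion takes the second derivative at $v=0$.

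If no plane is twisted, the product is $O(v^4)$. If all three are twisted, it is odd in $v$. Hence only spin structures with exactly one fixed plane contribute. They give a multiple of $\eta^6\theta_*^2$, where $\theta_*$ is the even theta function of the two twisted planes.

In a twisted direction, $y^i$ and $\omega^i$ give zero if one of them is periodic in both $\xi$ and $\xi'$. Otherwise they carry the two even spin structures other than that of $\theta_*$. Since $\theta_2\theta_3\theta_4=2\eta^3$, the four twisted directions give $(2\eta^3/\theta_*)^2$.

The factors $\theta_*$ cancel, and $\eta^{12}$ cancels the left–moving oscillator denominator. What remains is one theta function for each direction of the fixed plane. Thus $B[O]$ has the form (9) for every $O$ independent of $\tau$.

Next we remove the term $1/(8\pi\tau_2)$. The function $B[1]$ has modular weights $(-1,1)$, so $\tau_2^{-1}B[1]\,d\bar\tau$ is an invariant one–form. Moreover,

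$$
\partial_\tau\big(\tau_2^{-1}B[1]\big)=\frac{2\pi i}{\tau_2}\,B\Big[h-1+\frac1{4\pi\tau_2}\Big].\tag{13}
$$

Let ${\cal F}_T$ be the fundamental domain cut off at $\tau_2=T$. The integral of Eq. (13) over ${\cal F}_T$ is a boundary term of order $1/T$. We may therefore replace $-1/(8\pi\tau_2)$ by $(h-1)/2$ in Eq. (8), and the integrand stays modular invariant.

The six functions $\theta_i\theta_j$ are linearly independent. They transform with weight one in a unitary representation of the modular group. Under $\tau\to\tau+1$ we have $\theta_3\leftrightarrow\theta_4$ and $\theta_2\to e^{i\pi/4}\theta_2$. Under $\tau\to-1/\tau$ each product acquires a factor $-i\tau$, and the labels 2 and 4 are exchanged.

Modular invariance then forces the holomorphic functions $F_{ij}$ to transform exactly as $\theta_i\theta_j$. In particular, the exponents of $F_{33}$, $F_{34}$, $F_{22}$ and $F_{23}$ lie in $\frac12{\bf Z}$, ${\bf Z}$, $\frac14+{\bf Z}$ and $\frac18+\frac12{\bf Z}$, respectively.

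**A primitive.** We now construct weight one functions $H_{ij}$ that transform in the conjugate representation and obey

$$
\partial_{\bar\tau}H_{ij}=\frac{i}{2\tau_2}\,\overline{\theta_i\theta_j}.\tag{14}
$$

Put $s_n=\sin(\pi n/2)$ and $c_n=\cos(\pi n/2)$. Define, by analytic continuation in $t$,

$$
E[\epsilon](\tau,t)=\frac1\pi\sum_{(m,n)\ne(0,0)}\frac{\epsilon(m,n)\,\tau_2^t}{(m\tau+n)|m\tau+n|^{2t}},\tag{15}
$$

$$
\epsilon_2=s_m^2s_n-is_mc_n,\qquad \epsilon_3=c_m^2s_n-is_mc_n^2,\qquad \epsilon_4=c_ms_n-is_ms_n^2 .\tag{16}
$$

The map $\tau\to\tau+1$ replaces $\epsilon(m,n)$ by $\epsilon(m,n-m)$. This exchanges $\epsilon_3$ with $\epsilon_4$ and multiplies $\epsilon_2$ by $-i$. The map $\tau\to-1/\tau$ gives a factor $\tau$ and replaces $\epsilon(m,n)$ by $\epsilon(-n,m)$. This sends $(\epsilon_2,\epsilon_3,\epsilon_4)$ to $i(\epsilon_4,\epsilon_3,\epsilon_2)$. These phases are conjugate to those of the $\theta_j^2$.

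Poisson summation over $n$ gives

$$
E[\epsilon]=\frac{2\tau_2^t}{\pi}\sum_{n>0}\frac{\epsilon(0,n)}{n^{1+2t}}
+\frac{2\tau_2^{-t}}{\pi}\sum_{m>0}\sum_{r\in{\bf Z}}\frac{\hat\epsilon(m,r)}{m^{2t}}\,e^{i\pi mr\tau_1/2}\,w\Big(\frac{mr\tau_2}4,t\Big),\tag{17}
$$

where

$$
\hat\epsilon(m,r)=\frac14\sum_{n=0}^3\epsilon(m,n)\,i^{rn},\qquad
w(z,t)=\int_{-\infty}^\infty\frac{e^{-2\pi izx}\,dx}{(x+i)(x^2+1)^t}.
$$

The function $w$ decays exponentially in $|z|$. At $t=0$ it equals $-2\pi ie^{-2\pi z}$ for $z>0$, and it vanishes for $z<0$. Also $w(0,t)=-i\sqrt\pi\,\Gamma(t+\frac12)/\Gamma(t+1)$. From Eq. (16),

$$
\hat\epsilon_3=\tfrac i2\,(c_m^2s_r-s_mc_r^2),\qquad \hat\epsilon_2=\tfrac i2\,(s_m^2s_r-s_ms_r^2).
$$

For the complex conjugate $\bar\epsilon_3$, the relative sign in the transform is reversed. Eq. (17) and Jacobi's two–square theorem then give

$$
E[\bar\epsilon_3](\tau,0)=1+4\sum_{n>0}q^{n/2}\sum_{r|n}s_r=\theta_3^2 .
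$$

Modular transformations extend this to $E[\bar\epsilon_j](\tau,0)=\theta_j^2$. For real $t$, termwise differentiation of Eq. (15) gives $\partial_{\bar\tau}E[\epsilon]=(it/2\tau_2)\,\overline{E[\bar\epsilon]}$. Hence $H_{jj}=\partial_tE[\epsilon_j]|_{t=0}$ satisfies Eq. (14).

For the other three components we use $\theta_3\theta_4(\tau)=\theta_4^2(2\tau)$ and $\theta_2\theta_3(\tau)=\frac12\theta_2^2(\tau/2)$, and set

$$
H_{34}(\tau)=H_{44}(2\tau),\qquad H_{23}(\tau)=\tfrac12H_{22}(\tau/2),\qquad H_{24}(\tau)=e^{i\pi/4}H_{23}(\tau+1).
$$

These obey Eq. (14). They arise from the $H_{jj}$ by the same substitutions that produce the mixed products from the $\theta_j^2$, with conjugate phases. They therefore transform as required.

We need the Fourier modes of non–negative frequency. Both $\hat\epsilon_2$ and $\hat\epsilon_3$ are antisymmetric under $m\leftrightarrow r$, so their sums over $mr=N>0$ vanish. The derivative in $t$ therefore acts only on $m^{-2t}$, and the coefficient of $q^{N/4}$ is $8i\sum_{mr=N}\hat\epsilon(m,r)\ln m$.

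The zero mode of $E[\epsilon_2]$ vanishes. With $L(t)=\sum_{n>0}s_nn^{-t}$, the zero mode of $E[\epsilon_3]$ is

$$
\frac2\pi\,\tau_2^t\,L(1+2t)-\tau_2^{-t}\,\frac{\Gamma(t+\frac12)}{\sqrt\pi\,\Gamma(t+1)}\,L(2t).
$$

We use the classical values $L(0)=\frac12$, $L(1)=\frac\pi4$, $\frac{L'}{L}(0)=\ln\frac{\Gamma(1/4)^4}{8\pi^2}$ and $\frac{L'}{L}(0)+\frac{L'}{L}(1)=\gamma_E+\ln\frac\pi2$. The derivative of the zero mode at $t=0$ is then $\ln\tau_2+K$, where

$$
K=\gamma_E+\ln\frac{64\pi^5}{\Gamma(1/4)^8}.\tag{18}
$$

Omitting the modes of negative frequency, which decay as $\tau_2\to\infty$, we have

$$
\begin{aligned}
H_{33}&=\ln\tau_2+K-4\ln2\;q^{1/2}-8\ln2\;q+\dots,\\
H_{34}&=\ln\tau_2+K+\ln2+4\ln2\;q+\dots,\\
H_{22}&=-8\ln3\;q^{3/4}-8\ln7\;q^{7/4}+\dots,\\
H_{23}&=-4\ln3\;q^{3/8}-4\ln7\;q^{7/8}+\dots .
\end{aligned}\tag{19}
$$

**The integral.** The function $\Omega=\sum_{i\le j}H_{ij}F_{ij}$ has weight two. By Eq. (14), $d(\Omega\,d\tau)=-B\,d^2\tau/\tau_2$, with $B$ as in Eq. (9). In Stokes' theorem the identified sides of ${\cal F}_T$ cancel, which leaves

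$$
\int_{{\cal F}_T}\frac{d^2\tau}{\tau_2}\,B=\int_{-1/2}^{1/2}\Omega(\tau_1+iT)\,d\tau_1=b_a(\ln T+K)+\lambda_a+o(1).\tag{20}
$$

In the last step we paired Eq. (19) with the polar and constant terms of the $F_{ij}$, and used $b_a=f_{33}(0)+f_{44}(0)+f_{34}(0)$. The components 44 and 24 of $\Omega$ are translates of 33 and 23, so they double those contributions. The modes omitted from Eq. (19) pair with positive powers of $q$ and drop out as $T\to\infty$.

Finally, $\int_{{\cal F}_T}d^2\tau/\tau_2=\ln T+\ln(2e/\sqrt{27})$. Therefore

$$
\Delta_a=\kappa\,b_a+\lambda_a,\qquad \kappa=K-\ln\frac{2e}{\sqrt{27}}=0.110339\ldots\tag{21}
$$

Substitution into Eq. (7) proves Eqs. (10)–(12).

Two known torus integrals test this result. The function $B=\frac12\sum_i|\theta_i|^4$ is the lattice sum at moduli $(i,i)$. Eq. (21) gives $\kappa$, in agreement with Ref. [6].

The function $B=\frac14(\sum_i|\theta_i|^2)^2\,(j(\tau)-744)$ corresponds to moduli $(2i,i)$, and it involves every coefficient in Eq. (12). We find $-12\ln2-24\ln3-8\ln7$. The known value [8] is $-4\ln|j(2i)-j(i)|$, and indeed $j(2i)-j(i)=2^3\,3^6\,7^2$.

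## 4. Thresholds of the standard–like models

We now show that, for every choice of GSO phases that preserves supersymmetry,

$$
\lambda_a=\lambda_0+r_a\ln2,\qquad
r_a=\begin{cases}(\frac45,\,0,\,-4)&\text{basis I},\\[2pt] (2,\,-2,\,-4)&\text{basis II},\end{cases}\tag{22}
$$

where $\lambda_0$ does not depend on $a$. In the model of Ref. [4] we find $\lambda_0=\ln(27/2)$, so that

$$
\boxed{\ \lambda_1=\ln54,\qquad\lambda_2=\ln\frac{27}8,\qquad\lambda_3=\ln\frac{27}{32}\ }\tag{23}
$$

Below, $j$ is the fixed plane and $\{j,k,l\}=\{1,2,3\}$. Plane $j$ contains one direction from $P_k$ and one from $P_l$. We put $\sigma_j=d_k+d_l$ modulo 2.

Every set in Eq. (2) contains a direction outside plane $j$. Hence a spin structure has a doubly periodic fermion in a twisted direction, and vanishes, unless one of $\xi$, $\xi'$, $\xi'-\xi$ lies in $U_0$. It follows that $F_{34}$ receives contributions only from $\xi\in U_0$ and $\xi'={\bf b}_j+u$ with $\sigma_j(u)=1$.

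We treat the insertion $Q_a^2$ first. The insertion $(h-1)/2$ gives $\lambda_0$.

**Twisted sectors.** These can enter Eq. (12) only through states with $h\le\frac12$, or through states with $h=\frac58$ in $F_{23}$. We claim that in any charged state of a sector ${\bf b}_j+u$, the fermions $\bar\psi,\bar\eta,\bar\phi$ carry weight at least $\frac12$.

If $n_\gamma$ is odd, twelve of them have boundary condition $\pm\frac12$ and give $\frac38$. One of $\bar\phi^2,\bar\phi^3$ is periodic and gives another $\frac18$.

If $n_\gamma$ is even, some $\bar\eta^i$ is periodic and gives $\frac18$. A charged state also needs a $\bar\psi$ oscillator, of weight $\frac12$, or periodic $\bar\psi^{1,2,3}$, of weight $\frac38$, or periodic $\bar\psi^{4,5}$ alone, of weight $\frac14$. In the last case $n_\alpha+n_\beta$ is odd, so one of $\bar\phi^1,\bar\phi^5$ is periodic as well. This proves the claim.

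In addition, one real right–moving fermion from each of $P_k$ and $P_l$ is periodic. Thus $h\ge\frac58$. A contribution to $F_{23}$ requires $\sigma_j(u)=1$. Eq. (5) then makes one of $\bar\zeta^k,\bar\zeta^l$ periodic, and $h\ge\frac34$. Charged twisted states therefore do not enter Eq. (12).

**Untwisted sectors other than Neveu–Schwarz.** Charged states of $I$, $2\gamma$ and $I+2\gamma$ have $h\ge\frac32$. In the remaining four sectors of $U_0$ all the $\bar\zeta^i$ are periodic, and charged states have $h>\frac12$. These sectors could only affect $f_{34}(0)$. But an insertion with $\sigma_j=1$ has $\bar\zeta^k$ or $\bar\zeta^l$ periodic. That neutral fermion is then doubly periodic, and the trace vanishes.

**The Neveu–Schwarz sector.** Its contribution to $B[O]$ does not depend on the GSO phases. It is

$$
-\frac1{64}\sum_{j=1}^3\ \sum_{\xi'\in{\bf b}_j+U}\overline{\Theta(\xi')}\ {\rm Tr}\big(O\,e^{i\pi\xi'\cdot F}q^{h-1}\big).\tag{24}
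$$

The trace is over right–movers. The factor $\Theta$ equals $\theta_3^2$, $\theta_3\theta_4$ or $\theta_4^2$ when $\xi'$ has zero, one or two periodic directions in plane $j$. The normalization reproduces the factor $-3$ of a gauge multiplet.

A single $\bar\psi$ oscillator is odd under $2\gamma$, so there is no charged polar term. Only $r_a=f_{34}(0)$ remains. Selecting the terms with $\sigma_j=1$ by the factor $\frac12[1-(-1)^{\sigma_j}]$, we obtain

$$
r_a=\frac12\sum_j\Big[-{\rm Tr}_0\big(Q_a^2\,e^{i\pi{\bf b}_j\cdot F}\big)+{\rm Tr}_{\sigma_j}\big(Q_a^2\,e^{i\pi{\bf b}_j\cdot F}\big)\Big].\tag{25}
$$

Here ${\rm Tr}_0$ runs over the fermion bilinears that are invariant under $U$, and ${\rm Tr}_{\sigma_j}$ over those on which $u$ acts as $(-1)^{\sigma_j(u)}$.

The first term in the bracket, summed over $j$, is the beta function of the $SU(3)\times SU(2)$ gauge multiplets and three Higgs pairs. It equals $(\frac95,-3,-9)$.

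In the second term, invariance under $I$ and $2\gamma$ leaves only charged bilinears built from $\bar\psi$ and $\bar\eta$. On these $\alpha$ and $\beta$ act alike. In both bases $\sigma_j(\alpha)\ne\sigma_j(\beta)$ for $j=1,2$, so only $j=3$ contributes. Write $\bar\psi^c$ for $\bar\psi^{1,2,3}$ and $\bar\psi^w$ for $\bar\psi^{4,5}$. Under ${\bf b}_3$, the bilinears containing $\bar\eta^1,\bar\eta^2,\bar\eta^3$ have signs $-,-,+$.

In basis I, $\sigma_3$ takes the values $(1,1,0)$ on $(\alpha,\beta,\gamma)$. This selects $\bar\psi^c\bar\psi^{w*}$, $\bar\psi^c\bar\eta^{i*}$ and their conjugates. In basis II the values are $(0,0,1)$. This selects $\bar\psi^c\bar\psi^{c'}$, $\bar\psi^4\bar\psi^5$, $\bar\psi^w\bar\eta^i$ and their conjugates. The traces are

$$
\begin{aligned}
\text{I}:&\quad(\tfrac15,3,2)-(\tfrac25,0,1)=(-\tfrac15,3,1),\\
\text{II}:&\quad(\tfrac85,0,1)+(\tfrac65,0,0)-(\tfrac35,1,0)=(\tfrac{11}5,-1,1).
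\end{aligned}\tag{26}
$$

Inserting them into Eq. (25) proves Eq. (22).

**The group independent term.** For the model of Ref. [4] we need the polar coefficients of $B[1]$, which we call $n_{ij}(m)$. Here $U_0$ is generated by $I$, $2\gamma$ and $X$, and all its nonzero sectors have $h\ge1$.

The values of $(d_k,d_l)$ are equally distributed over $U$. The vacuum in Eq. (24) therefore gives $n_{33}(-1)=-\frac34$ and $n_{34}(-1)=-\frac32$. At $h=\frac12$, the sum over insertions with $d_k=d_l=0$ retains only the four real right–moving fermions of $P_k$ and $P_l$. Two are even and two are odd under ${\bf b}_j$, so they cancel.

By modular invariance the twisted terms carry the same factor $1/64$ as Eq. (24). Each right–moving state that passes the projections of $U_0$ thus contributes $8/64=\frac18$ to the component 33, 23 or 22, according to its sector. The sign is that of a chiral multiplet. For example, 64 ground states of ${\bf b}_1$ pass. They contribute 8 to each of the components 33 and 44, which makes one generation.

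The estimates above exclude polar terms whenever $\bar\psi,\bar\eta,\bar\phi$ carry weight $\frac12$ or more. This leaves only the sectors ${\bf b}_j+V$ and $\xi_j={\bf b}_j+V+\alpha+\beta$, in which two of the $\bar\eta^i$ are periodic and all the $\bar\psi,\bar\phi$ are antiperiodic. The sectors ${\bf b}_j+V$ have $h\ge\frac34$.

The sector $\xi_3$ has 16 ground states with $h=\frac12$. The projection by $2\gamma$ keeps half of them, while $I$ and $X$ act as overall signs. The Higgs doublet $h_{45}$ of Ref. [4] is a $\bar\psi^{4,5}$ excitation of these states, and $\bar\psi^{4,5}$ are even under $I$ and $X$. Both signs are therefore positive. Eight states pass, and $n_{33}(-\frac12)=1$.

The sectors $\xi_1$ and $\xi_2$ each have 32 ground states with $h=\frac58$. The projections by $2\gamma$ and $X$ each keep half. On sectors with all $\bar\phi^i$ antiperiodic, the sign of $I$ is multiplicative in the sector. It is positive for $\xi_3$, and it is positive for the ${\bf b}_j$ because these contain the generations. It is therefore positive for $\xi_1$ and $\xi_2$. Eight states pass in each sector, and $n_{23}(-\frac38)=2$.

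Multiplying each $n_{ij}(m)$ by $m/2$ and using Eq. (12), we find

$$
\lambda_0=(3+2-6)\ln2+3\ln3=\ln\frac{27}2 .\tag{27}
$$

This proves Eq. (23).

**Comparison with numerical results.** For the model of Ref. [4], Eq. (21) gives

$$
\Delta_1-\Delta_2=\tfrac{14}5\kappa+4\ln2,\qquad \Delta_1-\Delta_3=\tfrac{54}5\kappa+6\ln2 .
$$

In the conventions of Ref. [5], these shift $\sin^2\theta_W$ by $-1.20\times10^{-3}$ and $\alpha_s^{-1}$ by $-0.334$. The values quoted there are $-1.2\times10^{-3}$ and $-0.335$.

The other threshold differences quoted in Ref. [5] also have the form (21):

| Model | Ref. [5] | Closed form |
|---|---|---|
| basis I, $\Delta_1-\Delta_3$ | 5.0483 | $\frac{78}5\kappa+\frac{24}5\ln2=5.0484$ |
| basis I, $\Delta_1-\Delta_2$ | 1.6137 | $\frac{48}5\kappa+\frac45\ln2=1.6138$ |
| flipped $SU(5)$, $\Delta_1-\Delta_5$ | 7.681 | $\frac{45}2\kappa+\frac{15}2\ln2=7.6812$ |
| $SO(6)\times SO(4)$, $\Delta_{2L}-\Delta_4$ | 8.4763 | $14\kappa+10\ln2=8.4762$ |
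| $SO(6)\times SO(4)$, $\Delta_{2R}-\Delta_4$ | 2.0483 | $6\kappa+2\ln2=2.0483$ |

In the first two rows the coefficients of $\ln2$ are those derived in Eq. (22). The other coefficients were read off from the published decimals, so the table is only a consistency check.

## 5. Gauge coupling unification

Suppose first that all states beyond the MSSM decouple at $M_0$. Below that scale the coefficients are $b_a^0=(\frac{33}5,1,-3)$. By Eqs. (10) and (22), the one–loop extrapolations of two couplings cross at

$$
M_{ab}=M_0\;2^{(r_a-r_b)/[2(b_a^0-b_b^0)]}.
$$

For $ab=12,13,23$ the exponents are $\frac1{14},\frac14,\frac12$ in basis I, and $\frac5{14},\frac5{16},\frac14$ in basis II. Hence

$$
M_0<M_{ab}\le\sqrt2\,M_0
$$

for all supersymmetric GSO phases. In neither basis can the massive string modes bring the crossing down to $2\times10^{16}$ GeV.

We now turn to the model of Ref. [4] and allow arbitrary masses $M$ for the states in Eq. (6). Let $x_D$, $x_3$, $x_\ell$ and $x_h$ be the sums of $\ln(M_0/M)$ over the pairs $D_{1,2}$, $D_3$, $\ell$ and $h$.

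When the custodial $SU(2)$ is broken, its charged vector multiplets absorb one singlet pair. Together they contribute $(-\frac35,0,0)$ above their mass $M_V$. We define $x_s$ as the sum of $\ln(M_0/M)$ over the other five singlet pairs, minus $2\ln(M_0/M_V)$.

Put $x_0=\ln(M_0/M_Z)$ and $A_a=2\pi[\alpha_a^{-1}(M_Z)-\delta_a]$. The $\delta_a$ collect the field theory corrections from higher loops, sparticle thresholds and the change of scheme [5]. Eq. (10) becomes

$$
\begin{aligned}
A_1&=\frac{8\pi^2}{g^2}+\tfrac{33}5x_0+\tfrac25x_D+\tfrac1{10}x_3+\tfrac35x_h+\tfrac3{10}x_s+\tfrac12\ln54,\\
A_2&=\frac{8\pi^2}{g^2}+x_0+x_\ell+x_h+\tfrac12\ln\tfrac{27}8,\\
A_3&=\frac{8\pi^2}{g^2}-3x_0+x_D+x_3+\tfrac12\ln\tfrac{27}{32}.
\end{aligned}\tag{28}
$$

Subtracting the third line from the other two, we see that the model reproduces the three gauge couplings and Newton's constant if and only if

$$
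\begin{aligned}
\tfrac3{10}\,(2x_D+3x_3-2x_h-x_s)&=\tfrac{48}5x_0+3\ln2-A_1+A_3,\\
x_D+x_3-x_\ell-x_h&=4x_0+\ln2-A_2+A_3,\\
\frac{8\pi^2}{g^2}+x_D+x_3&=3x_0+A_3-\tfrac12\ln\tfrac{27}{32},
\end{aligned}\tag{29}
$$

where $x_0=36.347+\ln g$ by Eq. (11). The last condition requires the group independent threshold. It fixes $g$, and with it the string scale.

For numerical values we set $\delta_a=0$, as in Ref. [4]. We take $\alpha^{-1}=127.95$, $\sin^2\theta_W=0.2312$ and $\alpha_s=0.1180$ at $M_Z$. The right–hand sides of Eqs. (29) are then

$$
33.42+9.6\ln g,\qquad 13.46+4\ln g,\qquad 162.37+3\ln g .
$$

The first condition determines a weighted mean of the triplet masses:

$$
\bar M\equiv\big(M_{D_1}^2M_{D_2}^2M_{D_3}^3\big)^{1/7}=6.8\times10^{10}\ g^{-25/7}\,e^{-(2x_h+x_s)/7}\ {\rm GeV}.\tag{30}
$$

Suppose that no mass exceeds $M_0$ and that $2x_h+x_s\ge0$. The latter then holds, for example, if $M_V=M_0$. The first condition gives $x_D+x_3\ge\frac{10}9(33.42+9.6\ln g)$. The third then gives $8\pi^2/g^2+7.67\ln g\le125.24$. The left–hand side decreases with $g$ throughout the perturbative range, so

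$$
g\ge0.788,\qquad \bar M\le1.6\times10^{11}\ {\rm GeV}.\tag{31}
$$

If $x_h=x_s=0$, we also have $x_D+x_3\le\frac53(33.42+9.6\ln g)$, which gives $g\le0.853$. The scale $M_0$ then lies between $4.38\times10^{17}$ and $4.75\times10^{17}$ GeV, however the triplet masses are split.

If in addition the triplets have a common mass $M_D$ and the doublets $\ell$ have a common mass $M_\ell$, the perturbative solution is unique:

$$
g=0.82,\quad M_0=4.6\times10^{17}\ {\rm GeV},\quad M_D=1.4\times10^{11}\ {\rm GeV},\quad M_\ell=9\times10^{12}\ {\rm GeV}.\tag{32}
$$

Unlike Eqs. (29), these numbers depend on setting $\delta_a=0$. At fixed $g$, restoring the $\delta_a$ multiplies $\bar M$ by $\exp[\frac{20\pi}{21}(\delta_3-\delta_1)]$.

## 6. Conclusions

We have evaluated the one–loop string correction to the gauge couplings in closed form for all $N=1$ free fermionic models with a $Z_2\times Z_2$ twist. The infinite tower of string modes sets the scale $M_0$ and adds a finite sum of logarithms, determined by the states of weight at most one. For the two standard–like bases considered, the differences of these logarithms are independent of the GSO phases. Their small size and unfavorable sign, previously observed in examples, are thus established for all supersymmetric models with these bases.

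In the model of Ref. [4], the assumption of equal couplings at $10^{18}$ GeV is replaced by the exact one–loop boundary condition in Eqs. (10) and (23). The sample spectrum is replaced by the full set of solutions of Eqs. (29).

Two limitations remain. As in Ref. [5], the thresholds are computed at the free fermionic point, and the vacuum shift that cancels the anomalous $U(1)$ D–term enters only through the masses it generates. We also have not derived those masses from the superpotential. Eqs. (29) state what a flat direction of the model must produce.
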